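\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title{On the Coincidence of the Lower Critical Points\\ of the Contact Process: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the contact process on a transitive graph, the infection rate $\lambda_T$ at which the susceptibility $\chi$ diverges equals the survival threshold $\lambda_H$. This theorem is due to Aizenman and Jung, and on $\mathbb{Z}^d$ to Bezuidenhout and Grimmett. We deduce it, for every summable invariant kernel, from the inequality $h\,\chi((1-\theta)\lambda)\le\theta/(1-\theta)$. Here $1-\theta$ is the Laplace transform at $h$ of the total infection time at rate $\lambda$. The inequality holds because the logarithm of this transform, as a function of the initial set, provides a Lyapunov function for the process at rate $(1-\theta)\lambda$. The proof uses no differential inequalities, finite-volume cutoffs or eigenmeasures. It also gives the mean-field bounds on two critical exponents, with explicit constants.
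\end{abstract}

\section{Introduction and main results}

In the contact process of Harris~\cite{H}, infected sites heal at rate $1$ and pass on the infection at a rate proportional to $\lambda$. An outbreak from one site can be called subcritical in two senses: its total size may be finite almost surely, or finite in expectation. On transitive graphs the two notions have the same threshold.

For discrete percolation models, results of this kind go back to Menshikov~\cite{M} and to Aizenman and Barsky~\cite{AB}. Bezuidenhout and Grimmett~\cite{BG} carried them over to the contact process on $\mathbb{Z}^d$. Aizenman and Jung~\cite{AJ} treated all transitive graphs, by deriving and integrating two partial differential inequalities in continuous time. For Bernoulli percolation, shorter proofs were later found by Duminil-Copin and Tassion~\cite{DT} and by Vanneuville~\cite{V}.

The simplest earlier proof for the contact process that we know of is Swart's~\cite{S18}. It is formulated on countable groups, and was recently extended to other additive systems by Campailla and Swart~\cite{CS}. It draws on~\cite{S09} for the continuity of an exponential growth rate, for the construction by compactness of an eigenmeasure, and for a duality which turns that measure into a harmonic function. An exponential of the harmonic function is then shown to prove survival at slightly more favorable rates.

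The argument given here needs none of that preparation. It starts from an explicit function, the Laplace transform of the outbreak size, and takes its logarithm. The ingredients are conditioning on the first jump, one elementary coupling, and the convexity of $s\mapsto r^s$. All of them are supplied below.

Three ideas are borrowed. The auxiliary parameter $h$ is the ghost field of~\cite{AB,AJ}. The idea of compensating for the curvature of the exponential by a change of rates is Swart's, and Section~\ref{sec:derivation} runs his computation in the opposite direction. The reduction of the parameter by the factor $1-\theta$ appears, for Bernoulli percolation, in~\cite{V}, where it comes from an exploration of the cluster and stochastic domination.

\subsection{The model and its thresholds}

Let $V$ be the countable vertex set of a graph on which a group of symmetries acts transitively, and fix $o\in V$. Let $J_{x,y}\ge0$ be a kernel which is invariant under this group, with
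\[
|J|:=\sum_y J_{o,y}<\infty .
\]
We do not assume that $J$ is symmetric or of finite range, or that the group is unimodular. The contact process $(A_t)_{t\ge0}$ at rate $\lambda\ge0$ is the Markov chain on the finite subsets of $V$ with generator
\begin{equation}\label{generator}
L_\lambda f(A)=\sum_{x\in A}\bigl[f(A\setminus\{x\})-f(A)\bigr]
+\lambda\sum_{x\in A,\ y\notin A}J_{x,y}\bigl[f(A\cup\{y\})-f(A)\bigr].
\end{equation}
We write $\P^A_\lambda$ and $\E^A_\lambda$ for the process started from $A$. The rate of the jump $A\to B$ is denoted by $q(A,B)$, and the total rate out of $A$ by $q(A)$. Since $q(A)\le(1+\lambda|J|)|A|$ and each jump changes $|A|$ by one, the chain does not explode.

The size of the outbreak is measured by the total infection time
\[
S:=\int_0^\infty|A_t|\,dt ,
\]
which is finite exactly when the process dies out. The susceptibility, the survival probability, and the extension of the latter to $h>0$ are
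\[
\chi(\lambda):=\E^{\{o\}}_\lambda(S),\qquad
\theta_+(\lambda):=\P^{\{o\}}_\lambda(S=\infty),\qquad
\theta(\lambda,h):=1-\E^{\{o\}}_\lambda\bigl(e^{-hS}\bigr).
\]
We have $0<\theta(\lambda,h)<1$, since $S>0$ and the first jump may be a healing. By bounded convergence, $\theta(\lambda,h)\to\theta_+(\lambda)$ as $h\searrow0$. The two thresholds are
\[
\lambda_T:=\sup\{\lambda:\chi(\lambda)<\infty\},\qquad
\lambda_H:=\sup\{\lambda:\theta_+(\lambda)=0\}.
\]
For symmetric $J$, self-duality identifies $\theta_+$ with the density of the upper invariant measure. For general $J$ that density is $\theta_+$ for the reversed kernel, so it too is covered by our results; see Appendix~\ref{app}.

\subsection{The main results}

\begin{theorem}\label{thm:main}
For every contact process as above, $\lambda_T=\lambda_H$.
\end{theorem}

Denote the common value by $\lambda_c$. The next statement gives the two critical exponent bounds of~\cite{BG,AJ}, with explicit constants.

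\begin{theorem}\label{thm:exponents}
Suppose that $\lambda_c<\infty$. Then $\lambda_c|J|\ge1$, and
\begin{enumerate}
\item[(i)] for $\lambda>\lambda_c$: \quad $\theta_+(\lambda)\ge(\lambda-\lambda_c)/\lambda$;
\item[(ii)] for $h>0$: \quad $\theta(\lambda_c,h)\ge\min\bigl\{\tfrac12,\ \sqrt{h/(2\lambda_c|J|)}\,\bigr\}$.
\end{enumerate}
\end{theorem}

\subsection{The key inequality}

In place of the differential inequalities of~\cite{AJ} we use a single comparison between two values of the infection rate.

\begin{theorem}\label{thm:key}
For all $\lambda\ge0$ and $h>0$, with $\theta=\theta(\lambda,h)$,
\begin{equation}\label{key}
\chi\bigl((1-\theta)\lambda\bigr)\ \le\ \frac{\theta}{h\,(1-\theta)}\,.
\end{equation}
\end{theorem}

In particular the left side is always finite. If the process dies out at $\lambda$, the factor $1-\theta$ is close to $1$ for small $h$, and Theorem~\ref{thm:main} follows at once.

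\section{Two elementary lemmas}

Both facts in this section are standard. The first is Foster's drift criterion~\cite{F}.

\begin{lemma}\label{lem:drift}
Let $\mu\ge0$ and $c>0$. If $f\ge0$ is a real function with $L_\mu f(A)\le-c|A|$ for all finite $A$, then $c\,\chi(\mu)\le f(\{o\})$.
\end{lemma}

\begin{proof}
Let $S_n$ be the part of $S$ accumulated before the $n$th jump, and put $g_n(A)=c\,\E^A_\mu(S_n)$. Then $g_0=0\le f$ and $g_n(\emptyset)=0$. If $g_n\le f$, then for $A\ne\emptyset$ conditioning on the first jump gives
\[
q(A)\,g_{n+1}(A)=c|A|+\sum_Bq(A,B)\,g_n(B)\le c|A|+\sum_Bq(A,B)f(B)\le q(A)f(A).
\]
Thus $g_n\le f$ for all $n$. Since $S_n\nearrow S$, the claim follows.
\end{proof}

The second says that an extra infected site adds at most an independent outbreak.

\begin{lemma}\label{lem:coupling}
Let $A$ be finite and $y\notin A$. Contact processes $(A_t)$, $(B_t)$, $(D_t)$, with the same rate and started from $A$, $\{y\}$, $A\cup\{y\}$ respectively, can be coupled so that $(A_t)$ and $(B_t)$ are independent and
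\[
A_t\subset D_t\subset A_t\cup B_t\qquad\text{for all }t\ge0 .
\]
\end{lemma}

\begin{proof}
Run $(A_t)$ and $(B_t)$ with independent families of Poisson clocks for healing and transmission. Let $(B'_t)$ start from $\{y\}$ and follow the clocks of $(B_t)$, except that its infections are erased as soon as they lie in $A_t$. Then $B'_t\subset B_t\setminus A_t$. Put $D_t=A_t\cup B'_t$.

Each $x\in D_t$ belongs to exactly one of $A_t$ and $B'_t$. However $D_t$ is split between the two, $x$ therefore leaves $D_t$ at rate $1$ and infects each $z\notin D_t$ at rate $\lambda J_{x,z}$. Erasures do not change $D_t$. Hence $(D_t)$ is a contact process.
\end{proof}

\section{Derivation of the key inequality}\label{sec:derivation}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Set
\[
u(A):=\E^A_\lambda\bigl(e^{-hS}\bigr),\qquad p:=u(\{o\})=1-\theta\in(0,1).
\]
Conditioning on the first jump gives $(q(A)+h|A|)\,u(A)=\sum_Bq(A,B)\,u(B)$, that is,
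\begin{equation}\label{equation}
L_\lambda u(A)=h|A|\,u(A).
\end{equation}
By transitivity $u(\{y\})=p$ for every $y$, so Lemma~\ref{lem:coupling} gives
\begin{equation}\label{ratio}
p\,u(A)\ \le\ u(A\cup\{y\})\ \le\ u(A).
\end{equation}
In particular $0<u\le1$, and we may define $f\ge0$ by
\[
u=p^{\,f}.
\]
Then $f(\{o\})=1$, and by \eqref{ratio} the increments
\[
a_x:=f(A)-f(A\setminus\{x\})\quad(x\in A),\qquad
b_y:=f(A\cup\{y\})-f(A)\quad(y\notin A)
\]
all lie in $[0,1]$. For $r>0$ and $s\in[0,1]$, convexity in $s$ gives $r^s-1\le s(r-1)$. Divide \eqref{equation} by $u(A)$ and apply this bound with $r=1/p$ and with $r=p$:
\begin{align*}
h|A|&=\sum_{x\in A}\bigl(p^{-a_x}-1\bigr)+\lambda\sum_{x\in A,\ y\notin A}J_{x,y}\bigl(p^{\,b_y}-1\bigr)\\
&\le\frac{1-p}{p}\,\Bigl[\,\sum_{x\in A}a_x-p\lambda\sum_{x\in A,\ y\notin A}J_{x,y}\,b_y\Bigr]
\ =\ -\,\frac{1-p}{p}\;L_{p\lambda}f(A).
\end{align*}
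All sums converge absolutely because $|J|<\infty$. Lemma~\ref{lem:drift}, with $\mu=p\lambda$ and $c=hp/(1-p)$, now yields $\chi(p\lambda)\le(1-p)/(hp)$. This is \eqref{key}.
\end{proof}

\section{From the key inequality to the critical behavior}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\chi(\lambda)<\infty$ then $S$ is almost surely finite, so $\lambda_T\le\lambda_H$. Conversely, \eqref{key} shows that $(1-\theta(\lambda,h))\lambda\le\lambda_T$ for all $\lambda\ge0$ and $h>0$. Letting $h\searrow0$,
\begin{equation}\label{meanfield}
\bigl(1-\theta_+(\lambda)\bigr)\,\lambda\ \le\ \lambda_T .
\end{equation}
So every $\lambda$ with $\theta_+(\lambda)=0$ is at most $\lambda_T$, which means that $\lambda_H\le\lambda_T$.
\end{proof}

For the bound at $\lambda_c$ we also need the susceptibility estimate of Aizenman and Newman~\cite{AN}. It follows from the same two lemmas.

\begin{lemma}\label{lem:AN}
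If $\lambda_c<\infty$ and $\chi(\mu)<\infty$, then $(\lambda_c-\mu)\,|J|\,\chi(\mu)\ge1$.
\end{lemma}

\begin{proof}
Let $g(A)=\E^A_\mu(S)$. By Lemma~\ref{lem:coupling}, $g(A\cup\{y\})\le g(A)+\chi(\mu)$, so $g$ is finite. Conditioning on the first jump gives $L_\mu g(A)=-|A|$. Hence, for $\lambda>\lambda_c\ge\mu$,
\[
L_\lambda g(A)\le-\bigl[1-(\lambda-\mu)\,|J|\,\chi(\mu)\bigr]\,|A| .
\]
As $\chi(\lambda)=\infty$, Lemma~\ref{lem:drift} shows that the bracket cannot be positive. Now let $\lambda\searrow\lambda_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponents}]
Lemma~\ref{lem:AN} at $\mu=0$, where $\chi(0)=1$, gives $\lambda_c|J|\ge1$. Part (i) is a rearrangement of \eqref{meanfield}. For (ii), let $\theta=\theta(\lambda_c,h)$ and $\mu=(1-\theta)\lambda_c$. By \eqref{key} and Lemma~\ref{lem:AN},
\[
1\ \le\ \theta\lambda_c|J|\,\chi(\mu)\ \le\ \frac{\lambda_c|J|\,\theta^2}{h\,(1-\theta)}\,.
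\]
Thus either $\theta\ge\frac12$ or $\theta^2\ge h/(2\lambda_c|J|)$.
\end{proof}

\section{Remarks}

\noindent{\em 1.} The inequality \eqref{key} is exact in the mean-field model. For the branching process with death rate $1$ and birth rate $\lambda|J|$ one has $\theta=(1-\theta)(\lambda|J|\theta+h)$, and $\chi(\mu)=1/(1-\mu|J|)$ for $\mu|J|<1$. These relations turn \eqref{key} into an equality.

\medskip\noindent{\em 2.} Transitivity served only to make $u(\{y\})$ independent of $y$. For any kernel with $\sup_x\sum_yJ_{x,y}<\infty$, the same proof with $p=\inf_yu(\{y\})$ gives \eqref{key}, with $\theta$ and $\chi$ replaced by their suprema over the initial site. If there are finitely many orbits, the supremum commutes with the limit $h\searrow0$. So Theorem~\ref{thm:main} extends to quasi-transitive graphs, with the thresholds defined through these suprema.

\medskip\noindent{\em 3.} Exponential decay in time follows in the usual way. By monotonicity in $\lambda$, we have $\chi(\lambda)<\infty$ for all $\lambda<\lambda_c$. The function $m(t)=\E^{\{o\}}_\lambda|A_t|$ then falls below $1$ at some time. It also satisfies $m(t)\le e^{\lambda|J|t}$ and, by Lemma~\ref{lem:coupling} and the Markov property, $m(t+s)\le m(t)m(s)$. Hence it decays exponentially.

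\appendix
\section{The upper invariant measure and the reversed kernel}\label{app}

The proofs in~\cite{AJ} are phrased in terms of the backward cluster $C$. This is the set of space-time points from which $(o,0)$ is reached by an infection path of the graphical representation. We record the translation to that setting.

Read backward in time, the sections of $C$ form a contact process started from $\{o\}$ with kernel $J^*_{x,y}=J_{y,x}$. This is the usual duality~\cite{L}. Suppose that $|J^*|<\infty$, and mark with a star the quantities defined for $J^*$. The total length $|C|$ is the variable $S$ of the reversed process. Therefore:
\begin{itemize}
\item $\E|C|=\chi^*(\lambda)$;
\item the density of the upper invariant measure, which is the probability that $C$ reaches all negative times, is $\theta_+^*(\lambda)$;
\item the stationary density under spontaneous infection at rate $h$ is $1-\E(e^{-h|C|})=\theta^*(\lambda,h)$.
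\end{itemize}
Theorem~\ref{thm:main} for $J^*$ thus says that the upper invariant measure becomes nontrivial at the point where $\E|C|$ diverges. Theorem~\ref{thm:exponents} for $J^*$ bounds the two densities.

If instead $|J^*|=\infty$, both of these thresholds are zero. Indeed, let $\lambda,T>0$. By the Borel--Cantelli lemma, almost surely $o$ receives a transmission, between its last healing and time $0$, from a site with no healing event in $[-T,0]$. So $C$ reaches all negative times.

Finally, $\chi^*=\chi$ when $J$ is symmetric. The same is true when the symmetry group is unimodular, as for a group acting on its Cayley graph. In that case the mass-transport principle~\cite[Chapter~8]{LP} states that $\sum_xF(o,x)=\sum_xF(x,o)$ for every invariant $F\ge0$, and we apply it to $F(x,y)=\P^{\{x\}}_\lambda(y\in A_t)$. In both cases all four forward and backward thresholds agree.

In general the two directions must be kept apart. Take the tree of degree $d+1\ge4$, with the group fixing an end, and let each site infect only its $d$ children, with $J_{x,y}=1$. The forward process contains a Galton--Watson process of mean $d\lambda/(1+\lambda)$, so $\lambda_c\le1/(d-1)<1$. On the other hand, $\lambda_c^*\ge1/|J^*|=1$.

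\end{document}
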